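\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Heteroclinic networks and Dynkin diagrams]{Heteroclinic networks of integrable systems and Dynkin diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a real-analytic Hamiltonian with two degrees of freedom, and let $\N$ be a finite network of homoclinic and heteroclinic orbits between resonant saddles. Under two general position conditions we attach a graph to $\N$, and we prove that $H$ can have a second analytic integral near $\N$ only if this graph is a Dynkin or extended Dynkin diagram of type $ADE$. For linearizable saddles the condition is necessary and sufficient for an integral on the energy level. In the Dynkin case the system is then automatically superintegrable near $\N$, and the integrals on the level form the local ring of the Kleinian singularity of the same type. We also show that a hyperbolic equilibrium of an analytic integrable system, resonant or not, has at most four transverse homoclinic orbits. The proofs combine the Birkhoff normal form with the geometry of $(-2)$-curves on a complex surface of orbits.
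\end{abstract}

\maketitle

\section{Introduction}

A transverse homoclinic orbit to a hyperbolic \emph{periodic orbit} rules out a second analytic integral \cite{Mo}. For \emph{equilibria} this is false: Devaney \cite{De78} found transverse homoclinic orbits to a saddle in the integrable Neumann problem. His example leaves the following question.

\begin{question}\label{q:main}
\emph{Let $H$ be an analytic Hamiltonian with two degrees of freedom. Let $\N$ be a finite union of hyperbolic equilibria and of orbits joining them, along which the stable and unstable manifolds do not coincide. For which $\N$ can $H$ have a second analytic integral near $\N$?}
\end{question}

Partial answers come from two directions. One can look for chaos. A transverse loop to a saddle-focus produces horseshoes \cite{De76}, and so do suitable collections of loops to a saddle, although a single loop to a saddle need not \cite{TS,BR}. One can also study the integral directly. For rationally independent eigenvalues the Birkhoff normal form forces transverse loops onto the coordinate axes; see Bolotin \cite{Bo} and Kozlov \cite[Chapter~V]{Ko}. Lerman and Umanskiy \cite{LU} describe the picture when the pair of integrals is non-degenerate at the equilibrium. Differential Galois theory applies to loops lying on an analytic invariant surface \cite{BY}, and integrable unfoldings of the non-semisimple $1:1$ saddle with homoclinic orbits are studied in \cite{unf}.

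At a resonant saddle the normal form admits many more local integrals, and they may be arbitrarily degenerate. To our knowledge no general criterion was known in this case. We give one for networks in general position.

Throughout, $(M,\omega)$ is a real-analytic symplectic $4$-manifold and $H\colon M\to\R$ is real-analytic. In Darboux coordinates the vector field $X_H$ is $\dot x=\partial H/\partial\xi$, $\dot\xi=-\partial H/\partial x$. We say that $H$ is \emph{integrable near} a compact connected set if, on some connected neighborhood of that set, there is a real-analytic function $F$ with
$$\{H,F\}=0,\qquad \dd H\wedge\dd F\not\equiv0.$$
Nothing is assumed about the singularities or the fibers of $(H,F)$.

A hyperbolic equilibrium $p$ has eigenvalues $\pm\lambda_1,\pm\lambda_2$ with $\operatorname{Re}\lambda_i>0$. It is \emph{resonant of type $a:b$} if $\lambda_1=a\lambda$ and $\lambda_2=b\lambda$, where $\lambda>0$ and $a\le b$ are coprime positive integers. It is \emph{linear} if $H-H(p)=\lambda_1x_1\xi_1+\lambda_2x_2\xi_2$ in some real-analytic Darboux coordinates centered at $p$.

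A \emph{connection} is a non-constant orbit $\gamma$ going from a hyperbolic equilibrium $p$ to a hyperbolic equilibrium $p'$. It is a \emph{loop} if $p=p'$. Take a small analytic disk in the energy level, transverse to $\gamma$. The local manifolds $W^u(p)$ and $W^s(p')$, carried along $\gamma$, cut it in two smooth curves. Their intersection number is the \emph{order} $k(\gamma)$. It is $1$ when $\gamma$ is transverse, and it is finite unless the two curves coincide. A \emph{network} is a connected union of finitely many hyperbolic equilibria and finitely many connections of finite order.

The \emph{diagram} of a network of resonant equilibria is the following graph. An equilibrium $p$ of type $a:b$ contributes a chain of $a+b-1$ vertices
$$v_1(p)\;\text{---}\;v_2(p)\;\text{---}\;\cdots\;\text{---}\;v_{a+b-1}(p).$$
A connection $\gamma$ from $p$ to an equilibrium $p'$ of type $a':b'$ contributes $k(\gamma)$ edges joining $v_a(p)$ to $v_{b'}(p')$. We call the network \emph{reduced} if its connections avoid certain axes and use different directions at each equilibrium (Definition~\ref{def:reduced}).

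\begin{theorem}\label{thm:ADE}
If $H$ is integrable near a reduced network, then the diagram of the network is a Dynkin diagram or an extended Dynkin diagram of type $ADE$. Conversely, if the equilibria are linear and the diagram is a Dynkin diagram, then $H$ is integrable near the network.
\end{theorem}

For instance, consider one transverse heteroclinic orbit from a linear $2:3$ saddle to a linear $1:m$ saddle, avoiding the axes. Near it the system is always integrable if $m\le4$, and never if $m\ge6$. Thus the obstruction needs no recurrence.

Our second result requires neither resonance nor general position.

\begin{theorem}\label{thm:four}
Let $p$ be a hyperbolic equilibrium with five loops of finite order. Then $H$ is not integrable near the union of $p$ and these loops.
\end{theorem}

Four loops do occur, for all real $\lambda_1,\lambda_2$. The new case of Theorem~\ref{thm:four} is the resonant one.

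\medskip

\emph{Structure of the paper}. Section~\ref{sec:nf} recalls the normal form, and Section~\ref{sec:net} defines reduced networks. Section~\ref{sec:local} describes the space of orbits near a resonant saddle. In Section~\ref{sec:main} we state Theorem~\ref{thm:main}, which contains Theorem~\ref{thm:ADE}. It is proved in Section~\ref{sec:proof}, using the results on complex surfaces of Section~\ref{sec:curves}. Section~\ref{sec:ext} proves Theorem~\ref{thm:four}, and Section~\ref{sec:ex} gives examples.

\section{Birkhoff's normalization of hyperbolic equilibria}\label{sec:nf}

A network $\N$ lies in one energy level, which we take to be $\Sigma=\{H=0\}$.

\subsection{Integrals on the energy level}

Let $\OO_M$ be the sheaf of complex-valued real-analytic functions on $M$.

\begin{definition}
A \emph{level integral} near $\N$ is a section of $\OO_M/(H)$ over $\N$ which is annihilated by $X_H$. The level integrals form an algebra $\A(\N)$.
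\end{definition}

Away from the equilibria, a level integral is simply an analytic function on $\Sigma$ which is constant along orbits. It is therefore determined by its germs at the equilibria.

\begin{lemma}\label{lem:level}
If $H$ is integrable near $\N$, then $\A(\N)\ne\C$.
\end{lemma}

\begin{proof}
Let $F$ be an integral independent of $H$. If $F$ equals a constant $c$ modulo $H$, then $(F-c)/H$ is again an integral near $\N$, and we repeat the step. If this never stopped, the Taylor series of $F$ at an equilibrium would be a power series in $H$. Then $\dd H\wedge\dd F$ would vanish identically.
\end{proof}

\subsection{Normalization theorem}

\begin{theorem}[Zung \cite{Zu}]\label{thm:zung}
Suppose that $H$ is integrable near an equilibrium $p$. Then there are real-analytic Darboux coordinates centered at $p$ in which $H$ Poisson commutes with the semisimple part of its quadratic part.
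\end{theorem}

Given coordinates $(x_1,x_2,\xi_1,\xi_2)$, put
$$S=\sum_{i=1}^2\lambda_i\Big(x_i\frac{\partial}{\partial x_i}-\xi_i\frac{\partial}{\partial\xi_i}\Big).$$
A function $f$ has \emph{weight} $\mu$ if $Sf=\mu f$. The coordinates in the next lemma need not be symplectic, and they are complex-valued if the $\lambda_i$ are not real. We call them \emph{adapted}.

\begin{lemma}\label{lem:adapted}
Let $p\in\Sigma$ be hyperbolic. Suppose that $p$ is linear or that $H$ is integrable near $p$. Then there are analytic coordinates $(x,\xi)$ centered at $p$ with the following properties.
\begin{itemize}
\item[(i)] $H=x_1\xi_1+x_2\xi_2$, $W^u(p)=\{\xi=0\}$ and $W^s(p)=\{x=0\}$.
\item[(ii)] Every germ of level integral at $p$ is represented by a function of weight zero. If $p$ is linear, then $X_H=S$.
\item[(iii)] Let $p$ be resonant. An orbit of $X_H$ in $W^u(p)$ is an analytic function of $e^{\lambda t}$ at $t=-\infty$ if and only if it is an orbit of $S$. The same holds in $W^s(p)$, with $e^{-\lambda t}$ at $t=+\infty$.
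\end{itemize}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:zung}, or by linearity, there are Darboux coordinates $(y,\xi)$ in which $H$ commutes with $\lambda_1y_1\xi_1+\lambda_2y_2\xi_2$. Let $S$ be the Hamiltonian vector field of this quadratic form. Each monomial of $H$ has weight zero, so it contains some $y_i$ and some $\xi_j$. Hence the Lagrangian planes $\{\xi=0\}$ and $\{y=0\}$ are invariant, and they are $W^u(p)$ and $W^s(p)$.

Write $H=x_1\xi_1+x_2\xi_2$, where $x_i$ has weight $\lambda_i$. The $x_i$ vanish on $\{y=0\}$. Since the Hessian of $H$ is non-degenerate, $(x,\xi)$ is a coordinate system, and $S$ has the stated form in it. This proves (i).

On each finite jet space of $\OO_M/(H)$ at $p$, the operator $S$ is diagonalizable, and $X_H-S$ is nilpotent and commutes with $S$. So $X_HF\in(H)$ implies $SF\in(H)$. Then $F$ is congruent modulo $H$ to its component of weight zero. This proves (ii).

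In the resonant case the flow on $W^u(p)$ is
$$\dot y_1=a\lambda y_1,\qquad\dot y_2=b\lambda y_2+c\,y_1^b,$$
where $c=0$ unless $a=1$. (When $a=b=1$ we first put the linear part in Jordan form.) The solutions are $y_1=c_1e^{a\lambda t}$, $y_2=(c_2+c\,c_1^b\,t)e^{b\lambda t}$. Both conditions in (iii) mean that $c\,c_1=0$. The stable manifold is treated in the same way.
\end{proof}

\section{Reduced networks}\label{sec:net}

\subsection{Regular orbits}

Let $p$ be resonant of type $a:b$. An orbit $\gamma$ leaving $p$ is \emph{regular at $p$} if $\gamma(t)=\Gamma(e^{\lambda t})$ for $t\ll0$, where $\Gamma(\tau)$ is analytic at $\tau=0$ and is not a power series in $\tau^d$ for any $d>1$. For orbits arriving at $p$ we use $e^{-\lambda t}$.

In adapted coordinates $S/\lambda$ generates the $\C^*$-action
$$\tau\cdot(x,\xi)=(\tau^ax_1,\tau^bx_2,\tau^{-a}\xi_1,\tau^{-b}\xi_2).$$
By Lemma~\ref{lem:adapted}(iii), a regular orbit is, near $p$, an orbit of $S$ whose points have trivial stabilizer. At a linear equilibrium all orbits in $W^u(p)$ are regular, except those on the $x_1$-axis if $a>1$ and those on the $x_2$-axis if $b>1$.

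Two regular orbits which both leave $p$, or both arrive at $p$, are \emph{parallel} if their germs at $p$ lie on the same irreducible analytic curve. In adapted coordinates this means that they lie on the same $\C^*$-orbit. If $p$ has type $1:1$, we also call a leaving orbit and an arriving orbit \emph{parallel} if the Hessian of $H$ pairs their tangent lines at $p$ to zero.

\begin{definition}\label{def:reduced}
A network is \emph{reduced} if its equilibria are resonant, its connections are regular at both ends, and no two ends at the same equilibrium are parallel.
\end{definition}

Theorem~\ref{thm:ADE} applies to every reduced subnetwork of an arbitrary network. In an integrable system, regularity at a resonant equilibrium can only fail on the axes (Remark~\ref{rem:axes}).

\subsection{Dynkin diagrams}

Let $\Delta$ be a finite connected graph, possibly with loops and multiple edges. Let $A$ be its adjacency matrix, in which a loop contributes $2$ to the diagonal, and put $K=2I-A$. The \emph{Dynkin diagrams} are $A_r$, $D_r$, $E_6$, $E_7$, $E_8$. The \emph{extended Dynkin diagrams} are $\widetilde A_r$ ($r\ge0$), $\widetilde D_r$, $\widetilde E_6$, $\widetilde E_7$, $\widetilde E_8$. Here $\widetilde A_0$ is a single loop and $\widetilde A_1$ is a double edge. All other graphs are called \emph{wild}.

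\begin{lemma}[Vinberg; see {\cite[Chapter~4]{Ka}}]\label{lem:vinberg}
If $\Delta$ is a Dynkin diagram, then $K$ is positive definite. If $\Delta$ is extended, then $K$ is positive semidefinite, and its kernel is spanned by a positive integer vector $\delta$ having an entry equal to $1$; moreover, every vector $m$ with $Km\ge0$ is a multiple of $\delta$. If $\Delta$ is wild, then no vector $m$ with positive entries satisfies $Km\ge0$.
\end{lemma}

The reference does not allow loops. If $\Delta$ has a loop, the inequality at that vertex shows directly that $m>0$ and $Km\ge0$ force $\Delta=\widetilde A_0$.

\section{Resonant saddles and $\C^*$-actions}\label{sec:local}

Fix adapted coordinates at an equilibrium $p$ of type $a:b$, complexify them, and put $n=a+b$. The invariant monomials are generated, up to sign, by
$$Z=x_1\xi_1,\qquad Z'=-x_2\xi_2,\qquad U=x_1^b\xi_2^a,\qquad V=(-1)^ax_2^a\xi_1^b,$$
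and $H=Z-Z'$. These functions define a quotient map $q$ onto the normal threefold
$$Q_p=\{UV=Z^b(Z')^a\}\subset\C^4.$$
The germs of weight zero are the pull-backs of the holomorphic germs on $(Q_p,0)$. The energy level maps onto the surface $Y_p=\{UV=Z^n\}$, which has a Kleinian singularity of type $A_{n-1}$.

We recall Brieskorn's simultaneous resolutions \cite{Br}. Choose an ordering $z_1,\dots,z_n$ of the $b$ factors $Z$ and the $a$ factors $Z'$. The closure of the graph of the rational functions $U/(z_1\cdots z_j)$, $1\le j\le n-1$, is a smooth threefold. It is covered by charts with coordinates $(\sigma_j,\rho_j,H)$, $0\le j\le n-1$, where
\begin{equation}\label{eq:charts}
\sigma_j\rho_j=z_{j+1},\qquad U=\sigma_j\,z_1\cdots z_j,\qquad V=\rho_j\,z_{j+2}\cdots z_n.
\end{equation}
For every ordering, the surface $\{H=0\}$ is the minimal resolution $X_p$ of $Y_p$. The fiber over the origin is a chain $E(p)=E_1\cup\dots\cup E_{n-1}$ of smooth rational curves of self-intersection $-2$ in $X_p$. The curve $E_j$ is $\{\rho_j=H=0\}$ in chart $j$, and it is $\{\sigma_{j-1}=H=0\}$ in chart $j-1$.

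Let $Q_p^+$ be the resolution in which all the factors $Z'$ come first, and let $Q_p^-$ be the one in which all the factors $Z$ come first. They are isomorphic over $Q_p\setminus\{0\}$. Indeed, both are isomorphic to $Q_p$ where $(U,V)\neq(0,0)$. At any other point of $Q_p\setminus\{0\}$ one of $Z,Z'$ is a unit, so the ordering plays no role. The isomorphism is the identity over $Y_p\setminus\{0\}$.

\begin{lemma}\label{lem:lift}
Let $w\in W^u(p)$ have trivial stabilizer. Near $w$ the map $q$ lifts to a holomorphic submersion $q^+$ to $Q_p^+$, and the preimage of $E(p)$ is $W^u(p)$. The point $q^+(w)$ lies on $E_a$ and on no other $E_j$, and it determines the $\C^*$-orbit of $w$. The same holds for $W^s(p)$, with a lift $q^-$ to $Q_p^-$ and with $E_b$ in place of $E_a$. If $a=b=1$, then $q^+(x,0)=q^-(0,\xi)$ in $X_p$ exactly when $x_1\xi_1+x_2\xi_2=0$.
\end{lemma}

\begin{proof}
Suppose that $x_2\ne0$ at $w$. In chart $a$ of $Q_p^+$ we have
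$$\sigma_a=(-1)^a\,x_1^b/x_2^a,\qquad\rho_a=(-1)^a\,\xi_1\,x_2^a\,x_1^{1-b}.$$
The stabilizer is trivial, so $x_1\ne0$ or $b=1$. In either case these functions are holomorphic at $w$, and $\dd\sigma_a,\dd\rho_a,\dd H$ are independent there. The equations $\rho_a=H=0$ define $\{\xi=0\}$. The curve $E_{a+1}$, which exists only if $b>1$, meets $E_a$ at $\sigma_a=0$, and $\sigma_a(w)\neq0$ in that case.

If $x_2=0$ at $w$, then $a=1$. We use chart $0$, where $\sigma_0=x_1^b\xi_2$ and $\rho_0=-x_2/x_1^b$, and reach the same conclusions. The ratio $[x_1^b:x_2^a]$ separates the $\C^*$-orbits because $a$ and $b$ are coprime.

Exchanging $x$ and $\xi$ exchanges $U$ and $\pm V$. It reverses the chain and interchanges the two resolutions, which gives the stable case. For $a=b=1$ the coordinate $\sigma_1$ on $E_1$ takes the values $-x_1/x_2$ and $\xi_2/\xi_1$ at the two points.
\end{proof}

\begin{lemma}\label{lem:form}
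If $p$ is linear, then $X_p$ carries, near $E(p)$, a nowhere vanishing holomorphic $2$-form whose pull-backs by $q^\pm$ are the restriction of $\omega$ to the energy level.
\end{lemma}

\begin{proof}
On the complexified level minus $W^u(p)\cup W^s(p)$ the action is free, with quotient $Y_p\setminus\{0\}$. The kernel of $\omega$ on the level is spanned by $X_H=S$. Hence $\omega$ descends to a nowhere vanishing form on $Y_p\setminus\{0\}$. By normality this form is a unit of $\OO_{Y_p,0}$ times $\dd U\wedge\dd Z/U$. By \eqref{eq:charts} the latter equals $\dd\sigma_j\wedge\dd\rho_j$ on $X_p$.
\end{proof}

\section{Main theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\N$ be a reduced network with diagram $\Delta$.
\begin{enumerate}
\item If $\Delta$ is wild, then $H$ is not integrable near $\N$.
\item Suppose that all equilibria of $\N$ are linear. Then $\A(\N)$ is isomorphic to
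\begin{itemize}
\item the local ring of the Kleinian singularity of type $\Delta$, if $\Delta$ is a Dynkin diagram;
\item the ring $\C\{t\}$ of convergent power series, if $\Delta$ is extended;
\item the field $\C$, if $\Delta$ is wild.
\end{itemize}
\item Suppose that all equilibria are linear and that $\Delta$ is a Dynkin diagram. Then every level integral extends to a complex-valued integral on a neighborhood of $\N$ in $M$. In particular, there are real-analytic integrals $F_1,F_2$ near $\N$ with $\dd H\wedge\dd F_1\wedge\dd F_2\not\equiv0$.
\end{enumerate}
\end{theorem}

The theorem makes no assumption on $H$ along the connections beyond their orders. For reduced networks of linear saddles it answers Question~\ref{q:main} completely on the energy level. Off the level it leaves one case, which we do not decide.

\begin{question}
\emph{When the equilibria are linear and $\Delta$ is extended, under what conditions does the generator $t$ of $\A(\N)$ extend to an integral on a neighborhood of $\N$ in $M$?}
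\end{question}

We also make no existence claim for non-linear equilibria.

\section{Configurations of $(-2)$-curves}\label{sec:curves}

Let $X$ be a smooth complex surface, not necessarily compact. Let $C\subset X$ be a compact connected curve whose components $C_i$ are rational curves, immersed with normal bundle of degree $-2$. Suppose that $(C_i\cdot C_j)=-K$, where $K$ is the matrix of a graph $\Delta$. Write $\OO(C)$ for the algebra of germs along $C$ of holomorphic functions on $X$.

Parts (a) and (b) of the next proposition are classical. Part (c) is a local version of the semiregularity argument of Kodaira--Spencer \cite{KS} and Bloch \cite{Bl}, and is close to the unobstructedness of complex Lagrangian submanifolds \cite{Vo}. We prove it because $X$ is not compact and the relevant divisor may be non-reduced.

\begin{proposition}\label{prop:curves}
\leavevmode
\begin{itemize}
\item[(a)] If $\Delta$ is wild, then $\OO(C)=\C$.
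\item[(b)] If $\Delta$ is a Dynkin diagram, then $\OO(C)$ is the local ring of the Kleinian singularity of type $\Delta$.
\item[(c)] If $\Delta$ is extended and $X$ has a nowhere vanishing holomorphic $2$-form, then $\OO(C)\cong\C\{t\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Any $G\in\OO(C)$ is constant on $C$. Subtract this constant and suppose that $G\ne0$. Then $\operatorname{div}G=\sum m_iC_i+R$, where all $m_i>0$ and $R$ is effective with no component in $C$. Since $\operatorname{div}G\cdot C_i=0$, we get
\begin{equation}\label{eq:zariski}
(Km)_i=R\cdot C_i\ge0.
\end{equation}
Now (a) follows from Lemma~\ref{lem:vinberg}.

In case (b), $C$ contracts to a normal point by Grauert's criterion, and this point is the Kleinian singularity of type $\Delta$ \cite[Chapter~III]{BHPV}. Normality gives the claim.

For (c), put $D=\sum\delta_iC_i$ and $L=\OO_D(D)$. Then $D\cdot C_i=0$ for all $i$. If $D=D'+D''$ with $D',D''>0$, then $D'\cdot D''=-(D')^2>0$. So Ramanujam's lemma applies \cite[II.12]{BHPV}: a line bundle on $D$ of degree zero on every component has $h^0\le1$, with equality only if it is trivial. Thus $h^0(\OO_D)=1$.

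The canonical bundle of $X$ is trivial, so $L$ is the dualizing sheaf of $D$ and $\chi(\OO_D)=0$. Hence $h^0(L)=h^1(\OO_D)=1$, and $L$ is trivial. By Serre duality on $D$ \cite[II.6]{BHPV}, the trace $H^1(D,L)\to\C$ is an isomorphism. Up to a constant, the trace is the connecting map
$$\partial\colon H^1(D,L)\to H^2_c(X,\OO_X)$$
of the sequence $0\to\OO_X\to\OO_X(D)\to L\to0$, followed by integration against the $2$-form. So $\partial$ is injective.

We claim that every deformation of $D$ in $X$ over $\C[t]/(t^{r+1})$ extends to the next order. Lift its local equations to polynomials $f_\alpha(t)$, with units $g_{\alpha\beta}(t)$ such that
$$f_\alpha=g_{\alpha\beta}f_\beta+t^{r+1}e_{\alpha\beta}\pmod{t^{r+2}}.$$
The obstruction is the class $o\in H^1(D,L)$ of the cocycle $e_{\alpha\beta}/f_\alpha(0)$. Let $P_\alpha$ be the coefficient of $t^{r+1}$ in $\log\big(f_\alpha(t)/f_\alpha(0)\big)$. It is a section of the sheaf $\OO_X(*D)$ of meromorphic functions with poles on $D$. Taking logarithms in the last display gives
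$$P_\alpha-P_\beta\equiv e_{\alpha\beta}/f_\alpha(0)\pmod{\OO_X}.$$
Thus $o$ maps to zero in $H^1\big(\OO_X(*D)/\OO_X\big)$. The map $\partial$ factors through this group, so $o=0$.

It follows that the Douady space \cite{Do} of $X$ is a smooth curve at $[D]$. Let $f_\alpha(z,t)=0$ be local equations of the universal family. The functions $\partial_tf_\alpha(z,0)$ represent a generator of $L$, so they do not vanish on $C$. By the implicit function theorem these equations define a holomorphic function $t(z)$ near $C$, and its divisor is $D$.

Finally let $G\in\OO(C)$. By \eqref{eq:zariski} and Lemma~\ref{lem:vinberg}, $G-G|_C$ is divisible by $t$. Iterating gives a formal expansion $\sum c_rt^r$ of $G$ along $C$. It converges, because $t$ is a coordinate on a small disk transverse to a component with $\delta_i=1$. Its sum agrees with $G$ to infinite order along $C$, so it equals $G$.
\end{proof}

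For part (3) of Theorem~\ref{thm:main} we also need the fact that deformations of a resolution of a rational singularity blow down.

\begin{theorem}[Riemenschneider \cite{Ri}, Wahl \cite{Wa}]\label{thm:blowdown}
Let $X\to Y$ be the minimal resolution of a rational surface singularity, with exceptional curve $C$. Let $\XX$ be a germ along $C$ of complex threefold, with a holomorphic submersion $h\colon\XX\to(\C,0)$ such that $h^{-1}(0)=X$. Then $X\to Y$ extends to a map from $\XX$ to a flat deformation of $Y$. In particular, every element of $\OO(C)$ extends to $\XX$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For (1) we assume that $H$ is integrable near $\N$ and show that $\Delta$ is not wild. For (2) and (3) the equilibria are linear. In both situations we may fix adapted coordinates at every equilibrium. We glue the surfaces $X_p$ into one surface, on which the level integrals become holomorphic functions. Arnold \cite{Ar} used a similar passage from resonant vector fields to neighborhoods of compact curves.

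\smallskip
\noindent\emph{Step 1} (A complex surface of orbits).
Let $\gamma$ be a connection from $p$ to $p'$. Choose points $w,w'\in\gamma$ in the charts at $p$ and $p'$, and analytic hypersurfaces of $M$ transverse to $\gamma$ at these points. Near its ends $\gamma$ is an orbit of $S$, so the hypersurfaces are transverse to $S$. By Lemma~\ref{lem:lift}, $q^+$ and $q^-$ map their complexifications biholomorphically onto neighborhoods of two \emph{marked points}
$$c_\gamma^+\in E_a(p)\subset Q_p^+,\qquad c_\gamma^-\in E_{b'}(p')\subset Q_{p'}^-.$$
The Poincar\'e map along $\gamma$ therefore defines a biholomorphic germ
$$g_\gamma\colon(Q_p^+,c_\gamma^+)\longrightarrow(Q_{p'}^-,c_\gamma^-)$$
which preserves $H$. Inside $X_{p'}$, the curves $g_\gamma(E_a(p))$ and $E_{b'}(p')$ have intersection number $k(\gamma)$ at $c_\gamma^-$.

The marked points are smooth points of the chains. They are pairwise distinct on each $X_p$, because $\N$ is reduced. Glue the surfaces $X_p$ by the maps $g_\gamma$, and then shrink each $X_p$ towards $E(p)$. Since $k(\gamma)<\infty$, each overlap shrinks to a marked point, so the result is a Hausdorff complex surface $X$.

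The chains form a compact connected curve $C\subset X$. Let the component $E_j(p)$ correspond to the vertex $v_j(p)$. Two different components have intersection number equal to the number of edges between their vertices. Gluing a component to itself with contact of order $k$ raises its self-intersection by $2k$. Hence the intersection matrix of $C$ is $-K$.

\smallskip
\noindent\emph{Step 2} (Integrals are holomorphic functions).
Let $F\in\A(\N)$. By Lemma~\ref{lem:adapted}(ii), its germ at $p$ is $F_p\circ q$ for a unique $F_p\in\OO_{Y_p,0}$. We regard $F_p$ as a function on $X_p$ near $E(p)$. The map $q$ sends $W^u(p)$ and $W^s(p)$ to the origin. So $F_p\circ q$ is defined near the arc of $\gamma$ from $p$ to $w$, and it equals $F$ there by the identity theorem. The same holds at $p'$. Since $F$ is constant along orbits, $F_p=F_{p'}\circ g_\gamma$ near $c_\gamma^+$. We obtain an injective homomorphism
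\begin{equation}\label{eq:inj}
\A(\N)\longrightarrow\OO(C).
\end{equation}

If the equilibria are linear, then \eqref{eq:inj} is onto. Indeed, an element of $\OO(C)$ descends to each normal surface $Y_p$. Its pull-back by $q$ is invariant under $S=X_H$. These pull-backs extend along the connections by the flow, and the extensions from the two ends of $\gamma$ agree by the definition of $g_\gamma$.

\smallskip
\noindent\emph{Step 3} (Parts (1) and (2)).
If $H$ is integrable near $\N$, then $\OO(C)\ne\C$ by Lemma~\ref{lem:level} and \eqref{eq:inj}. By Proposition~\ref{prop:curves}(a), $\Delta$ is not wild. This proves (1).

If the equilibria are linear, then $\A(\N)\cong\OO(C)$. Poincar\'e maps preserve the restriction of $\omega$ to sections of the energy level. So the forms of Lemma~\ref{lem:form} glue to a nowhere vanishing holomorphic $2$-form on $X$. Proposition~\ref{prop:curves} now gives (2).

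\smallskip
\noindent\emph{Step 4} (Leaving the energy level).
Assume the hypotheses of (3). We want to glue threefolds as in Step~1. The difficulty is that leaving orbits are seen in $Q_p^+$ and arriving orbits in $Q_p^-$. We change from one resolution to the other during the construction.

Since $\Delta$ is a tree, we can number the equilibria $p_1,\dots,p_r$ so that every connection goes from a smaller index to a larger one. Let $X^i$ and $C^i$ be the surface and the curve obtained in Step~1 from $p_1,\dots,p_i$ and the connections between them. We construct germs $\XX^i$ along $C^i$ of smooth threefolds, on which $H$ is a submersion, with three properties.
\begin{itemize}
\item[(A)] The surface $\{H=0\}$ in $\XX^i$ is $X^i$.
\item[(B)] If $\gamma$ goes from $p_l$, $l\le i$, to an equilibrium of index larger than $i$, then the germ of $\XX^i$ at $c_\gamma^+$ is identified with that of $Q_{p_l}^+$.
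\item[(C)] Every holomorphic function $G$ on $\XX^i$ determines germs $G_l$ on $(Q_{p_l},0)$, $l\le i$. They are matched by the maps $g_\gamma$ of the connections between $p_1,\dots,p_i$. They agree with $G$ on $X^i$ and under the identifications in (B).
\end{itemize}

Start with $\XX^1=Q_{p_1}^+$. Given $\XX^i$, put $p=p_{i+1}$. Using (B), glue $Q_p^-$ to $\XX^i$ by the maps $g_\gamma$ of all the connections arriving at $p$, and shrink as in Step~1. In the resulting threefold, a neighborhood of $E(p)$ is a neighborhood of $E(p)$ in $Q_p^-$. Replace it by the corresponding neighborhood in $Q_p^+$, using the isomorphism of the two resolutions over $Q_p\setminus\{0\}$. Call the result $\XX^{i+1}$.

The replacement does not change the surface $\{H=0\}$, which gives (A). It changes nothing outside $E(p)$, and the marked points are distinct, which gives (B). Holomorphic functions near $E(p)$ in either resolution are the pull-backs of functions on the normal germ $(Q_p,0)$. So the holomorphic functions before and after the replacement are the same, which gives (C).

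By Theorem~\ref{thm:blowdown}, every element of $\OO(C)$ extends to a function $G$ on $\XX^r$. The functions $G_l\circ q$ are invariant under $S=X_H$. As in Step~2, they patch to an integral on a neighborhood of $\N$ in $M$. Choose two independent functions on the Kleinian singularity and extend them. Together with $H$ they are independent, and $F_1,F_2$ can be chosen among their real and imaginary parts. This proves (3). \qed

\section{Extensions}\label{sec:ext}

For networks that are not reduced, part of the inequality \eqref{eq:zariski} survives. It comes from the leading coefficient of an integral along an invariant manifold, a device used by Ziglin \cite{Zi}.

Suppose that $H$ is integrable near a network $\N$, and let $F\in\A(\N)$ be non-constant. By Lemma~\ref{lem:adapted}(ii), $F$ is constant on the local invariant manifolds. It is therefore constant on $\N$, and we may assume that it vanishes there. By analytic continuation along the connections, its germ at each equilibrium is non-zero.

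Near $W^u(p)\setminus\{p\}$ the level is parametrized in adapted coordinates by $\xi=\nu\,(x_2,-x_1)$, where $\nu$ has weight $-(\lambda_1+\lambda_2)$. Expanding in $\nu$ gives
$$F=\nu^{u_p}B_p(x)+O(\nu^{u_p+1}),\qquad u_p\ge1,\quad B_p\ne0.$$
The function $B_p$ has weight $u_p(\lambda_1+\lambda_2)$, so it is a polynomial. Define $s_p\ge1$ in the same way, as the order of $F$ along $W^s(p)$.

\begin{lemma}\label{lem:B}
If $\gamma\subset\N$ is a connection from $p$ to $p'$, then near $p$ it lies on a component of $\{B_p=0\}$ of multiplicity at least $k(\gamma)s_{p'}$.
\end{lemma}

\begin{proof}
Take a disk in $\Sigma$ transverse to $\gamma$ at any point close to $p$. On it, let $f=0$ be a reduced equation of the curve cut out by $W^s(p')$. The germs $\nu$ and $f$ are coprime, since $k(\gamma)<\infty$. By invariance under the flow, $F$ is divisible by $f^{s_{p'}}$, and hence by $\nu^{u_p}f^{s_{p'}}$. So on the curve $\{\nu=0\}$ the function $B_p$ is divisible by $f^{s_{p'}}$, and $f$ vanishes on that curve to order $k(\gamma)$.
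\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Suppose that $H$ is integrable near the network formed by $p$ and the five loops. Replacing $H$ by $-H$ if necessary, we may assume that $u:=u_p\le s_p$. By Lemma~\ref{lem:B}, each loop leaves $p$ along a component of $\{B_p=0\}$ of multiplicity at least $u$.

If $p$ is not resonant, the only monomial of weight $u(\lambda_1+\lambda_2)$ is $(x_1x_2)^u$, so $\{B_p=0\}$ has two components. If $p$ has type $a:b$, then
$$B_p=c\,x_1^i\,x_2^j\prod_l(x_2^a-c_lx_1^b)^{r_l},\qquad ai+bj+ab\sum_lr_l=u(a+b),$$
with distinct constants $c_l\ne0$. Every factor other than $x_1$ has weight at least $b\lambda$. Three components of multiplicity at least $u$ would therefore give $u(a+b)\ge u(a+2b)$, which is impossible.

So the loops leave $p$ along at most two irreducible curve germs. Each of these has at most two real half-branches, and each half-branch carries at most one orbit leaving $p$. Hence there are at most four loops, a contradiction.
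\end{proof}

\begin{remark}\label{rem:axes}
Lemma~\ref{lem:B} also locates the ends of connections of finite order in an integrable system. There are none at a saddle-focus, where $\{x_1x_2=0\}$ has no real point near $p$ other than $p$. At a non-resonant saddle they lie on the axes. At a resonant saddle they lie on $\C^*$-orbits. By the explicit solutions in the proof of Lemma~\ref{lem:adapted} they are then orbits of $S$, so they are regular unless they lie on an axis with non-trivial stabilizer.
\end{remark}

\section{Examples}\label{sec:ex}

\emph{Every graph occurs.} Given a connected graph, orient its edges. For each vertex take a small ball in $\R^4$ with $H=x_1\xi_1+x_2\xi_2$. For each edge choose a leaving ray in the first ball and an arriving ray in the second, with no two rays at the same equilibrium parallel. Join each such pair of rays by a flow box. Near a regular point $H$ is a Darboux coordinate, so the Poincar\'e map on the level can be any area-preserving analytic germ. Choose it so that the connection is transverse. The result is a reduced network of linear saddles whose diagram is the given graph. In particular, every Dynkin diagram occurs in an integrable system. The same construction works with saddles of any types.

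\smallskip
\emph{One loop.} Let a reduced network consist of an equilibrium of type $a:b$ and one loop of order $k$. The diagram is the chain $A_{a+b-1}$ with $k$ extra edges between the vertices $a$ and $b$. It is $\widetilde A_{b-1}$ if $a=k=1$, and it is wild otherwise. So such a loop rules out integrability unless it is transverse and $\lambda_2/\lambda_1$ is an integer. In that remaining case, if the equilibrium is linear, there is always a non-constant level integral.

\smallskip
\emph{One heteroclinic orbit.} Let a reduced network consist of one transverse connection between two saddles of types $a:b$ and $a':b'$. If $a=a'=1$, the diagram is $A_{b+b'}$. If $a,a'\ge2$, it properly contains $\widetilde D_5$ and is wild. If $a\ge2$ and $a'=1$, it is a star with arms of $a-1$, $b-1$ and $b'$ vertices. This star is a Dynkin diagram, extended, or wild according as
$$\frac1a+\frac1b+\frac1{b'+1}$$
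is greater than, equal to, or less than $1$. For the types $2:3$ and $1:m$ we obtain
$$\begin{array}{c|cccccc}
m&1&2&3&4&5&\ge6\\ \hline
\Delta&D_5&E_6&E_7&E_8&\widetilde E_8&\text{wild}
\end{array}$$
For $m=4$ and linear saddles, the level integrals form the ring
$$\C\{f_1,f_2,f_3\}/(f_1^2+f_2^3+f_3^5).$$

\smallskip
\emph{Two Duffing oscillators.} For $\lambda_1,\lambda_2>0$ the Hamiltonian
$$H=\frac12\sum_{i=1}^2\big(\xi_i^2-\lambda_i^2x_i^2+x_i^4\big)$$
is integrable. Each of the planes $(x_1,\xi_1)$ and $(x_2,\xi_2)$ contains two loops to the origin. These loops are transverse, because the stable and unstable directions of the other oscillator are distinct. So Theorem~\ref{thm:four} is sharp.

For $\lambda_1=\lambda_2$, one loop in each plane gives a network whose diagram is a vertex with two loops, which is wild. The leaving end of each loop is parallel to the arriving end of the other. Hence the condition on parallel ends in Definition~\ref{def:reduced} cannot be dropped.

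\end{document}
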